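\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\calA{\mathcal{A}}
\def\calL{\mathcal{L}}

\begin{document}
\title{Envy-free division of multi-layered cakes beyond prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-layered cake consists of $m$ resources available over a common period, of which nobody can use two at once. Hosseini, Igarashi, and Searns asked whether it can always be divided without envy into non-overlapping shares having at most one interval in each layer. Igarashi and Meunier proved that it can when the number $q\ge m$ of shares is a prime power. We remove the prime-power hypothesis for all $q\ge 24m^2$ and all continuous monotone valuations, the additive ones included. As in their theorem, the shares may go to groups of nearly equal size, and one agent need not reveal her preferences. Moreover, every share consists of at most two intervals, and all but $4(m-1)$ shares are single intervals.

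If the agents have at most $t$ distinct valuations, then $q\ge 6mt$ suffices. The group sizes can also be prescribed, provided that the $6m$ largest groups together contain at most a $1/(4m)$ fraction of the agents. The proofs use no equivariant topology. We rearrange the layers into a single cake, all of whose envy-free divisions satisfy the constraints. For general valuations, we do not settle the values of $q$ below our quadratic bound that are not prime powers.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a laboratory owns $m$ instruments, which $n$ researchers want to use during the coming week. The researchers disagree about which instruments and which hours are the most useful. Nobody can operate two instruments at the same moment, and nobody wants to set up the same instrument twice. Can all the available time be handed out so that no researcher would rather have the schedule of a colleague?

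With one instrument, this is the classical problem of envy-free cake-cutting with connected pieces, and the answer is yes \cite{Str,Woo,Su}. Hosseini, Igarashi, and Searns \cite{HIS} introduced the general problem under the name of \emph{multi-layered cake-cutting}. Each resource is a layer. A division is \emph{feasible} if no share contains two layers at the same time, and \emph{contiguous} if each share meets each layer in an interval. For additive valuations, they found envy-free, feasible, and contiguous divisions of two layers between two agents, and among three agents of whom two have the same valuation. They left open the existence for general $m\le n$.

Igarashi and Meunier \cite{IM} made the main advance on this question. They divide the cake into $q$ shares and the agents into $q$ groups of nearly equal size, the original problem being the case $q=n$. Their main theorem gives an envy-free, feasible, and contiguous division whenever $m\le q\le n$ and $q$ is a prime power. The division can even be chosen without consulting one of the agents, called the \emph{birthday agent}. Their proof uses Volovikov's theorem, which is specific to prime powers. In their very general model of preferences, the restriction is necessary already for one layer \cite{AK}. They ask whether it is also necessary for natural valuation functions.

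We show that it is not, once $q$ is at least quadratic in $m$. Theorem~\ref{thm:main} gives an envy-free, feasible, and contiguous division for \emph{every} $q$ with $24m^2\le q\le n$ and all continuous monotone valuations, again with groups and a birthday agent. For each fixed number of layers, the question of Hosseini et al.\ thus has a positive answer for all but finitely many numbers of agents. The divisions are also simple. In \cite{IM} a share may use all $m$ layers, and the division may have $mq$ intervals. Here a share uses at most two layers, and there are at most $q+4(m-1)$ intervals. Proposition~\ref{prop:two} shows that both counts are essentially optimal.

Two further results come from the same argument. If the agents have at most $t$ distinct valuations, then $q\ge 6mt$ is enough (Theorem~\ref{thm:types}). For fixed $t$ this is optimal up to a constant factor, since $q\ge m$ is necessary. The group sizes may also be prescribed and very unequal, as long as the largest groups are not too large (Theorem~\ref{thm:sizes}).

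Our results do not contain the theorem of \cite{IM}, which needs no monotonicity and cuts all the layers at the same positions. Nor do they cover all $q\ge m$. Section~\ref{sec:conclusion} discusses what is left.

\smallskip
\noindent
{\bf Related work}
For a single layer, Woodall \cite{Woo} showed that one agent's preferences may be ignored, and Asada et al.\ \cite{Asa} gave a short proof based on an averaging argument of Gale \cite{Gale}. Segal-Halevi and Suksompong \cite{SS} obtained envy-free divisions among groups of arbitrary prescribed sizes. We use a fractional form of these results, together with the rounding argument of \cite{IM}.

Prime powers entered the subject through cakes with undesirable parts, studied by Segal-Halevi \cite{burnt}, Meunier and Zerbib \cite{MZ}, and Avvakumov and Karasev \cite{AK}. The equivariant method of \cite{IM} goes back to Joji\'c, Panina, and \v{Z}ivaljevi\'c \cite{JPZ}. The restriction also appears in recent work of Kawase, Roy, and Sanpui \cite{KRS} on shares of equal length, where the optimal number of cuts for envy-freeness is determined for prime powers.

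For multi-layered cakes with additive valuations, weaker guarantees are known in greater generality. Envy-free feasible divisions exist without contiguity \cite{HIS}, and proportional divisions exist under both constraints \cite{IM}; see also \cite{San}. We know of no published general existence theorem for envy-freeness under both constraints when $m\ge2$ and $q$ is not a prime power.

Two of our constructions have classical relatives. Laying parallel resources end to end is the idea of McNaughton's wrap-around rule in scheduling \cite{McN}. The loss of $m-1$ pieces when $m$ separate intervals are cut, which occurs in Lemma~\ref{lem:barriers}, is familiar from Segal-Halevi's proportional division of several cakes \cite{redivide}.

\section{Model}\label{sec:model}

We follow the terminology of \cite{HIS,IM}. The cake has $m\ge1$ \emph{layers}, each a copy of the time interval $[0,1]$. A \emph{layered piece} is a tuple $\calL=(L_1,\ldots,L_m)$, where $L_\ell$ is a finite union of closed intervals in layer $\ell$. Its \emph{length} $|\calL|$ is the sum of the lengths of the $L_\ell$. We identify pieces that differ in finitely many points, so an interval of length zero counts as empty. The piece $\calL$ \emph{uses} layer $\ell$ if $L_\ell$ has positive length. It is \emph{contiguous} if every $L_\ell$ is an interval, possibly empty. It is \emph{non-overlapping} if $L_\ell\cap L_{\ell'}$ has length zero whenever $\ell\ne\ell'$.

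A \emph{multi-division} is a tuple $\calA=(\calA_1,\ldots,\calA_q)$ of layered pieces that cover the whole cake and whose pairwise intersections have length zero. We call it
\begin{itemize}
\item \emph{feasible} if all its pieces are non-overlapping;
\item \emph{contiguous} if all its pieces are contiguous;
\item \emph{sparse} if each piece uses at most two layers, and at most $4(m-1)$ pieces use two.
\end{itemize}

The agents form the set $[n]=\{1,\ldots,n\}$. Agent $i$ has a real-valued \emph{valuation} $v_i$ defined on all layered pieces. It is
\begin{itemize}
\item \emph{continuous} if it is continuous for the distance $|\calL\triangle\calL'|$;
\item \emph{monotone} if $\calL\subseteq\calL'$ implies $v_i(\calL)\le v_i(\calL')$;
\item \emph{strictly monotone} if, in addition, this inequality is strict when $|\calL|<|\calL'|$.
\end{itemize}
The \emph{additive} valuations of \cite{HIS}, obtained by integrating a nonnegative integrable density over each layer, are continuous and monotone. Agent $i$ \emph{prefers} the piece $\calA_j$ of $\calA$ if $v_i(\calA_j)=\max_k v_i(\calA_k)$. An assignment of agents to pieces is \emph{envy-free} if everyone prefers the piece she receives. Agent $n$ is the birthday agent. Her valuation is never used.

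Let $N$ be a finite set of agents, and let $a_1,\ldots,a_q$ be nonnegative real numbers with sum $|N|$. A \emph{fractional assignment with loads $a_1,\ldots,a_q$} is a nonnegative matrix $w=(w_{ij})_{i\in N,\,j\in[q]}$ such that
\[
\sum_{j\in[q]}w_{ij}=1\quad(i\in N),\qquad \sum_{i\in N}w_{ij}=a_j\quad(j\in[q]).
\]
It is \emph{envy-free} for $\calA$ if $w_{ij}>0$ only when agent $i$ prefers $\calA_j$.

\section{Envy-free division among quadratically many groups}\label{sec:main}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $n$ agents have continuous monotone valuations on an $m$-layered cake, and let $q$ be an integer with
\[
(4m-2)(6m-5)<q\le n,
\]
for instance any integer with $24m^2\le q\le n$. Then there is a feasible, contiguous, and sparse multi-division into $q$ layered pieces with the following property. Whichever piece the birthday agent takes, the other agents can be distributed among the pieces so that
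\begin{itemize}
\item each of them prefers the piece she receives;
\item the sizes of any two groups, counting the birthday agent, differ by at most one.
\end{itemize}
\end{theorem}

In symbols, there is one multi-division $\calA$ such that every $j^*\in[q]$ admits a map $\pi\colon[n]\to[q]$ with $\pi(n)=j^*$, with $v_i(\calA_{\pi(i)})=\max_jv_i(\calA_j)$ for $i<n$, and with $|\pi^{-1}(j)|\in\{\lfloor n/q\rfloor,\lceil n/q\rceil\}$ for all $j$. If $q=n$ and the birthday agent takes a piece she prefers, this is an envy-free division among individuals.

A first attempt at a proof is to lay the layers end to end and divide the resulting one-layered cake. This fails because a piece may be too long. If two consecutive layers are worthless, for example, both may end up in the same piece.

We therefore arrange the cake according to the valuations. We first cut it into $O(m)$ intervals, called cells, so that $3m-1$ of them, called barriers, are each a favorite cell of many agents. We then lay out the cake on a line so that every interval of the line that violates a constraint contains a barrier. Finally, we divide this line without envy. If a piece properly contained a barrier, then all the agents who favor that barrier would need pieces that extend over several cells. There are only $O(m)$ such pieces, which is too few for these agents.

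\subsection{Tools from one-layered cake-cutting}

We use the following standard form of the Knaster--Kuratowski--Mazurkiewicz theorem; see, e.g., \cite[Theorem~2.1]{AK}. \emph{Let $\Delta$ be the simplex of nonnegative vectors in $\mathbb{R}^q$ with sum $1$. If $f\colon\Delta\to\Delta$ is continuous and $f_j(y)=0$ whenever $y_j=0$, then $f$ is surjective.}

The two lemmas of this subsection are essentially known, and we prove them for completeness. The first is Gale's averaging argument \cite{Gale,Asa}.

\begin{lemma}\label{lem:line}
Let $N$ be a nonempty finite set. For $i\in N$, let $u_i$ be a real function on the closed subintervals of $[0,m]$ that is continuous in the endpoints and attains its minimum on every interval of length zero. Let $a_1,\ldots,a_q\ge0$ have sum $|N|$. Then there are a partition of $[0,m]$ into consecutive intervals $I_1,\ldots,I_q$ and a fractional assignment $w$ with loads $a_1,\ldots,a_q$ such that
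\[
w_{ij}>0\quad\Longrightarrow\quad u_i(I_j)=\max_k u_i(I_k).
\]
\end{lemma}

\begin{proof}
For $y\in\Delta$, let $I_1(y),\ldots,I_q(y)$ be the consecutive intervals of lengths $my_1,\ldots,my_q$. Fix $\eta>0$ and put
\[
g_{ij}(y)=y_j\max\Bigl\{0,\ \eta+u_i(I_j(y))-\max_k u_i(I_k(y))\Bigr\}.
\]
The inner maximum is attained by some interval of positive length, so $\sum_k g_{ik}(y)>0$. Define
\[
w_{ij}(y)=\frac{g_{ij}(y)}{\sum_k g_{ik}(y)},\qquad f_j(y)=\frac1{|N|}\sum_{i\in N}w_{ij}(y).
\]
The map $f\colon\Delta\to\Delta$ is continuous, and $f_j(y)=0$ when $y_j=0$. Hence some $y^\eta$ satisfies $f_j(y^\eta)=a_j/|N|$ for all $j$. The corresponding matrix $w^\eta$ has the required loads, and $w^\eta_{ij}>0$ implies $u_i(I_j(y^\eta))>\max_k u_i(I_k(y^\eta))-\eta$. Let $\eta$ tend to $0$ along a sequence for which $y^\eta$ and $w^\eta$ converge. The limits have the stated properties.
\end{proof}

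The second is the rounding step of Igarashi and Meunier \cite[Lemma~4]{IM}.

\begin{lemma}\label{lem:round}
Let $w$ be a fractional assignment of $N$ with loads $a_1,\ldots,a_q$, and let $j^*\in[q]$. There is a map $\pi\colon N\to[q]$ such that $w_{i\pi(i)}>0$ for all $i$, $\lfloor a_j\rfloor\le|\pi^{-1}(j)|\le\lceil a_j\rceil$ for all $j$, and $|\pi^{-1}(j^*)|=\lfloor a_{j^*}\rfloor$.
\end{lemma}

\begin{proof}
Consider the nonnegative matrices that vanish wherever $w$ does, have all row sums equal to $1$, and have $j$-th column sum between $\lfloor a_j\rfloor$ and $\lceil a_j\rceil$ for every $j$. They form a polytope containing $w$. Its vertices are integral, because the incidence matrix of a bipartite graph is totally unimodular. As $w$ is a convex combination of vertices, some vertex has $j^*$-th column sum at most $a_{j^*}$, and thus equal to $\lfloor a_{j^*}\rfloor$. This vertex is the matrix of the desired map.
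\end{proof}

\subsection{Cells and barriers}

Suppose that each layer has been partitioned into intervals of positive length, which we call \emph{cells}. We regard a cell as a layered piece. Agent $i$ \emph{supports} a cell $C$ if $v_i(C)\ge v_i(C')$ for all cells $C'$ in all layers.

\begin{lemma}\label{lem:barriers}
Let $N$ be a nonempty finite set of agents with continuous, strictly monotone valuations. The layers can be partitioned into at most $5m-3$ cells so that at least $3m-1$ cells are each supported by at least $|N|/(4m-2)$ agents of $N$.
\end{lemma}

\begin{proof}
Identify layer $\ell$ with $[\ell-1,\ell]$. For an interval $I\subseteq[0,m]$, define
\[
u_i(I)=\max_{\ell\in[m]}v_i\bigl(I\cap[\ell-1,\ell]\bigr).
\]
This function is continuous in the endpoints of $I$. It equals $v_i(\varnothing)$ when $I$ has length zero and is strictly larger otherwise. Apply Lemma~\ref{lem:line} with $4m-2$ intervals, all of load $|N|/(4m-2)$. Every interval $I_j$ obtained has positive load, so it maximizes some $u_i$ and has positive length.

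The cells are the intersections $I_j\cap[\ell-1,\ell]$ of positive length. They are cut out by $4m-3$ division points and the $m-1$ integers $1,\ldots,m-1$, so there are at most $5m-3$ of them. At most $m-1$ of the intervals $I_j$ contain an integer in their interior. Each of the others is itself a cell, and there are at least $3m-1$ such intervals.

Let $I_j$ be one of these. Since $w_{ij}\le1$, at least $|N|/(4m-2)$ agents have $w_{ij}>0$. For each of them,
\[
v_i(I_j)=u_i(I_j)=\max_k u_i(I_k)=\max_{C\text{ a cell}}v_i(C).\qedhere
\]
\end{proof}

The well-supported cells given by this lemma will be our \emph{barriers}.

\subsection{Encoding divisions via a tour}

A \emph{tour} is obtained by cutting the layers into finitely many intervals of positive length, called \emph{segments}, and laying these end to end in some order. Each segment is run through in increasing time. The result is an interval of length $m$. A point at which one segment ends and the next begins is a \emph{joint}. An \emph{arc} is a subinterval of the tour, regarded as a layered piece.

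Every partition of a tour into $q$ arcs is a multi-division. Passing from arcs to layered pieces preserves the lengths of symmetric differences, so a continuous valuation is continuous in the endpoints of an arc. The next lemma does not involve the valuations. Figure~\ref{fig:tour} illustrates its proof.

\begin{lemma}\label{lem:tour}
Suppose that the layers are partitioned into at most $5m-3$ cells, of which at least $3m-1$ are designated as barriers. Then there is a tour such that
\begin{enumerate}
\item[\textup{(a)}] every segment lies in a cell, and there are at most $6m-5$ joints;
\item[\textup{(b)}] at most $4(m-1)$ joints separate segments of different layers;
\item[\textup{(c)}] every arc containing no barrier is non-overlapping, is contiguous, and uses at most two layers.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a layer \emph{heavy} if it has at least two barriers, and \emph{light} otherwise. Let $\lambda$ be the number of light layers. Since $3m-1>m$, we have $\lambda\le m-1$.

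\smallskip
\emph{Slots.} Consider a heavy layer, with barriers $[s_1,t_1],\ldots,[s_b,t_b]$ in increasing order of time. For $1\le k\le b-1$, its \emph{slot} $k$ is the point $t_k$, and the \emph{range} of this slot is $[s_k,t_{k+1}]$. If $b\ge4$, form the pairs of slots
\[
\bigl(k,\ k+\lfloor b/2\rfloor\bigr),\qquad 1\le k\le\lfloor (b-1)/2\rfloor.
\]
No slot belongs to two pairs, and each pair $(k,k')$ satisfies $k+2\le k'\le b-1$. If $b\le3$, form no pair. In both cases, a heavy layer with $p$ pairs has at most $2p+3$ barriers. Denoting by $P$ the total number of pairs, we obtain
\[
3m-1\le\lambda+3(m-\lambda)+2P.
\]
Thus $2P\ge2\lambda-1$, and so $P\ge\lambda$. We can therefore give each light layer its own pair of slots.

\smallskip
\emph{The tour.} For a heavy layer $\ell$, let $\tau_\ell$ be the right endpoint of its first barrier. Run through the heavy layers one after another, each from time $0$ to time $1$, in nonincreasing order of $\tau_\ell$.

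Now insert the light layers. Suppose that a light layer has been given the pair $(k,k')$, and put $\theta=t_{k+1}$, in the notation of the heavy layer carrying this pair. The range of slot $k$ lies in $[0,\theta]$. Since $k'\ge k+2$, the range of slot $k'$ lies in $[\theta,1]$. Insert the part $[\theta,1]$ of the light layer at slot $k$, and its part $[0,\theta]$ at slot $k'$. In this way each slot receives at most one interval, and that interval meets the range of the slot in at most one point.

The segments are the cells, except that one cell in each light layer may be split at $\theta$. There are at most $5m-3+\lambda\le6m-4$ segments, which proves (a). The tour passes $m-\lambda-1$ times from one heavy layer to the next, and it changes layer twice at each of the $2\lambda$ insertions. The total is $m-1+3\lambda\le4(m-1)$, which proves (b).

\smallskip
\emph{Arcs without barriers.} Each barrier of a heavy layer is a segment. List these barriers as $B_1,\ldots,B_r$ in the order of the tour, and consider an arc containing none of them. If some $B_h$ starts at or after the start of the arc, then the first such $B_h$ ends after the end of the arc. The arc therefore lies in one of the following portions of the tour.
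\begin{itemize}
\item \emph{From the start of the tour to the end of $B_1$, or from the start of $B_r$ to the end of the tour.} No interval is inserted inside these portions, so the arc is an interval of one layer.
\item \emph{From the start of $B_h$ to the end of $B_{h+1}$, where these barriers are in the same layer.} This portion consists of the range of a slot and at most one interval $J$ inserted at that slot. The arc meets the heavy layer in an interval: if it has parts on both sides of $J$, then they share the slot as an endpoint. The rest of the arc is a subinterval of $J$, which does not overlap the range in time.
\item \emph{From the start of $B_h$ to the end of $B_{h+1}$, where $B_h$ is the last barrier of a layer $\ell$ and $B_{h+1}$ is the first barrier of the next heavy layer $\ell'$.} Let $s$ be the left endpoint of $B_h$. The portion consists of $[s,1]$ in layer $\ell$ followed by $[0,\tau_{\ell'}]$ in layer $\ell'$. Since layer $\ell$ has at least two barriers, the chosen order gives $\tau_{\ell'}\le\tau_\ell\le s$. So the two intervals do not overlap in time.
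\end{itemize}
In every case the arc has the properties stated in (c).
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=0.85,yscale=0.55]
\foreach \xa/\xb/\yy in {1/3/0,3/5/0,6/8/0,9/11/0,0.5/2/-1.7,5/7/-1.7,8.5/10/-1.7,7/8.5/-3.4}
  {\draw[fill=black!20] (\xa,\yy) rectangle (\xb,\yy+0.6);}
\foreach \xa/\xb/\yy/\lab in {0/3/0/1,3/8/0/3,8/12/0/5,0/12/-1.7/6,0/5/-3.4/4,5/12/-3.4/2}
  {\draw[very thick] (\xa,\yy) rectangle (\xb,\yy+0.6);
   \node at ({(\xa+\xb)/2},\yy+1.05) {\small $\lab$};}
\node[left] at (0,0.3) {\small heavy};
\node[left] at (0,-1.4) {\small heavy};
\node[left] at (0,-3.1) {\small light};
\node[below] at (5,-3.4) {\small $\theta$};
\end{tikzpicture}
\caption{A tour of a three-layered cake with eight barriers, shown in gray. The framed intervals are visited in the order of their numbers. The light layer is inserted at slots $1$ and $3$ of the top layer.}
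\label{fig:tour}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove a statement with arbitrary loads, which will serve again in Section~\ref{sec:variants}.

\begin{proposition}\label{prop:frac}
Let $N$ be a nonempty finite set of agents with continuous monotone valuations on an $m$-layered cake. Let $a_1,\ldots,a_q\ge0$ have sum $|N|$, and put
\[
\alpha=\max\Bigl\{\sum_{j\in S}a_j\ :\ S\subseteq[q],\ |S|\le6m-5\Bigr\}.
\]
Assume that at least one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $\alpha<|N|/(4m-2)$;
\item[\textup{(ii)}] more than $\alpha$ agents of $N$ have the same valuation.
\end{enumerate}
Then some feasible, contiguous, and sparse multi-division into $q$ layered pieces admits an envy-free fractional assignment with loads $a_1,\ldots,a_q$.
\end{proposition}

\begin{proof}
Suppose first that the valuations are strictly monotone. In case (i), apply Lemma~\ref{lem:barriers} to $N$. In case (ii), apply it to a single agent having the common valuation. That agent then supports each of the resulting barriers, and so does everyone who shares her valuation. In both cases we obtain at most $5m-3$ cells, among them at least $3m-1$ barriers, such that
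\begin{equation}\label{eq:support}
\text{every barrier is supported by more than $\alpha$ agents of $N$.}
\end{equation}

Take the tour given by Lemma~\ref{lem:tour}. Apply Lemma~\ref{lem:line} to this tour, with $u_i$ equal to the valuation $v_i$ on arcs. We get a partition into arcs $\calA_1,\ldots,\calA_q$ and an envy-free fractional assignment $w$ with the prescribed loads. Let $S$ be the set of indices $j$ such that $\calA_j$ has a joint in its interior. The arcs have disjoint interiors, so $|S|\le6m-5$. Every arc $\calA_j$ with $j\notin S$ lies in a cell.

We claim that no arc of the partition contains a barrier and is longer than that barrier. Suppose that $\calA_k$ contains the barrier $B$ and that $|\calA_k|>|B|$. Let $F$ be the set of agents of $N$ who support $B$. Take $i\in F$ and $j\notin S$, and let $C$ be a cell containing $\calA_j$. Then
\[
v_i(\calA_j)\le v_i(C)\le v_i(B)<v_i(\calA_k),
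\]
so $w_{ij}=0$. Consequently,
\[
|F|=\sum_{i\in F}\sum_{j\in S}w_{ij}\le\sum_{j\in S}a_j\le\alpha.
\]
This contradicts \eqref{eq:support} and proves the claim.

Each arc of the partition thus either is a barrier or contains none. By Lemma~\ref{lem:tour}(c), it is non-overlapping, is contiguous, and uses at most two layers. An arc using two layers has in its interior a joint between different layers. By Lemma~\ref{lem:tour}(b), there are at most $4(m-1)$ such arcs. This completes the proof for strictly monotone valuations.

In general, replace $v_i(\calL)$ by $v_i(\calL)+\varepsilon|\calL|$, where $\varepsilon>0$. The new valuations are continuous and strictly monotone, and conditions (i) and (ii) are preserved. We obtain a multi-division $\calA^\varepsilon$ and a matrix $w^\varepsilon$ as required for these valuations. Describe $\calA^\varepsilon$ by the endpoints of its $qm$ intervals, writing an empty interval as $[0,0]$. Choose a sequence $\varepsilon\to0$ along which the endpoints and the matrices converge, and along which the set of layers used by each piece is constant. Denote the limits by $\calA$ and $w$.

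The length of an interval, and that of the intersection of two intervals, are continuous in the endpoints. Hence $\calA$ is a feasible and contiguous multi-division. No piece uses a new layer in the limit, so $\calA$ is sparse. The matrix $w$ has the prescribed loads. Finally, if $w_{ij}>0$, then $w^\varepsilon_{ij}>0$ for all small $\varepsilon$ in the sequence, and therefore
\[
v_i(\calA^\varepsilon_j)+\varepsilon|\calA^\varepsilon_j|\ge v_i(\calA^\varepsilon_k)+\varepsilon|\calA^\varepsilon_k|\qquad(k\in[q]).
\]
By continuity, agent $i$ prefers $\calA_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N=[n-1]$ and $a_j=(n-1)/q$ for all $j$. Then
\[
\alpha\le\frac{(6m-5)(n-1)}{q}<\frac{n-1}{4m-2},
\]
so case (i) of Proposition~\ref{prop:frac} gives a multi-division $\calA$ and an envy-free fractional assignment $w$. Given $j^*$, round $w$ by Lemma~\ref{lem:round} and add the birthday agent to group $j^*$. Each agent of $N$ prefers her piece. Each group has size $\lfloor(n-1)/q\rfloor$ or $\lfloor(n-1)/q\rfloor+1$.
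\end{proof}

The sparsity in Theorem~\ref{thm:main} cannot be improved by much.

\begin{proposition}\label{prop:two}
For all $m\ge2$ and $q=n\ge m$, there are identical additive valuations with the following property. In every envy-free division among individuals whose pieces each use at most two layers, at least $m-1$ pieces use two layers.
\end{proposition}

\begin{proof}
Give layer $\ell$ the constant density $c_\ell>0$, where $c_1,\ldots,c_m$ are linearly independent over the rationals. In an envy-free division all pieces have the same value. Join two layers by an edge if some piece uses both. With fewer than $m-1$ edges, this graph has a connected component $R\ne[m]$. The layers in $R$ are then the union of some number $k$ of pieces, so $\sum_{\ell\in R}c_\ell=\frac kn\sum_{\ell\in[m]}c_\ell$. This contradicts linear independence.
\end{proof}

\section{Shared valuations and prescribed group sizes}\label{sec:variants}

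When many agents agree, the same agents can support all the barriers, and the quadratic bound becomes linear.

\begin{theorem}\label{thm:types}
Let $n\ge2$ agents have continuous monotone valuations on an $m$-layered cake, and let $q\le n$. The conclusion of Theorem~\ref{thm:main} holds whenever more than $(6m-5)(n-1)/q$ of the first $n-1$ agents have the same valuation. In particular, it holds in each of the following cases:
\begin{itemize}
\item the agents have at most $t$ distinct valuations, and $q\ge6mt$;
\item $q=n$, and $6m-5$ of the first $n-1$ agents have the same valuation, the other valuations being unrestricted.
\end{itemize}
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main}, using case (ii) of Proposition~\ref{prop:frac}. In the first special case, some valuation is shared by at least $(n-1)/t>(6m-5)(n-1)/q$ of the first $n-1$ agents. In the second, $6m-5>(6m-5)(n-1)/n$.
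\end{proof}

We next extend the theorem of Segal-Halevi and Suksompong \cite{SS} on prescribed group sizes to several layers.

\begin{theorem}\label{thm:sizes}
Let $n$ agents have continuous monotone valuations on an $m$-layered cake. Let $k_1,\ldots,k_q$ be positive integers with sum $n$ such that
\[
\sum_{j\in S}k_j\le\frac n{4m}\qquad\text{for all $S\subseteq[q]$ with $|S|\le6m$.}
\]
Then there is a feasible, contiguous, and sparse multi-division into $q$ layered pieces with the following property. Whichever piece the birthday agent takes, the other agents can be distributed among the pieces so that
\begin{itemize}
\item each of them prefers the piece she receives;
\item piece $j$ receives exactly $k_j$ agents for every $j$, counting the birthday agent.
\end{itemize}
\end{theorem}

\begin{proof}
The hypothesis forces $n\ge4m$ and $q\ge2$. Take $N=[n-1]$ and $a_j=k_j-1/q$. These loads sum to $n-1$, and
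\[
\alpha<\frac n{4m}\le\frac{n-1}{4m-2}.
\]
Apply Proposition~\ref{prop:frac}, and then Lemma~\ref{lem:round} with the birthday agent's choice $j^*$. Piece $j^*$ receives $k_{j^*}-1$ agents of $N$, and every other piece $j$ receives at most $k_j$. After the birthday agent is added, no group exceeds its prescribed size. The actual sizes and the prescribed sizes both sum to $n$, so they coincide.
\end{proof}

For one layer, no condition on the sizes is needed. For many layers, some condition is unavoidable, whether or not $q$ is a prime power.

\begin{proposition}\label{prop:size}
If $m$ divides $n$, there are additive valuations for which every piece of every feasible and contiguous multi-division is preferred by at most $n/m+2m$ agents.
\end{proposition}

\begin{proof}
Put $r=n/m$ and cut each layer into $r$ intervals of equal length. Match these $n$ intervals with the agents. Let each agent have density $1$ on her own interval and $0$ elsewhere. A piece she prefers must meet her interval in positive length. An interval of length $x$ meets at most $rx+2$ of the chosen intervals of its layer in positive length. A non-overlapping contiguous piece consists of at most $m$ intervals of total length at most $1$, so it is preferred by at most $r+2m$ agents.
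\end{proof}

Theorem~\ref{thm:sizes} allows one group of any size up to $n/(4m)-6m$ when all other groups are singletons. For large $n$, its bound on the largest group therefore has the right order.

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{The remaining range.}
One would like to know exactly which pairs $m\le q$ guarantee an envy-free, feasible, and contiguous multi-division for monotone, or just additive, valuations. We have not determined this. Theorem~\ref{thm:main} and the theorem of \cite{IM} together leave the integers $q$ with $m\le q\le(4m-2)(6m-5)$ that are not prime powers. We give no counterexample in this range, and we do not know whether a bound linear in $m$ holds in general.

\paragraph{As many layers as agents.}
At the lower end of the range, monotonicity is of no help. Let $m=q=n$, and let $f_1,\ldots,f_n$ be densities of arbitrary sign on $[0,1]$, with $|f_i|\le K$. Give agent $i$ the nonnegative density $K+f_i$ on the first layer and $K$ on all others. In a feasible multi-division, every piece has length at most $1$, hence exactly $1$. A contiguous piece whose interval in the first layer is $I$ is thus worth $K+\int_If_i$. An envy-free multi-division would therefore yield an envy-free connected division for the signed densities $f_i$. So the additive case $m=q=n$ contains Segal-Halevi's problem of the partly burnt cake \cite{burnt}, for bounded densities.

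\paragraph{Limitation of the approach based on a fixed tour.}
Our proof chooses a tour and shows that \emph{all} its envy-free divisions are feasible. The following example suggests that a subquadratic bound needs a different argument.

Fix $s\ge1$, put $m=3s+3$ and $q=n=s^2+s+1$, and let only the first layer have value. Split it into consecutive intervals
\[
P_1,\ G_1,\ P_2,\ \ldots,\ G_s,\ P_{s+1},\ H_1,\ \ldots,\ H_s.
\]
Split each $G_g$ further into $L_{g,1},\ldots,L_{g,s},R_{g,1},\ldots,R_{g,s}$, and each $H_h$ into $Q_{1,h},\ldots,Q_{s,h}$, in these orders. The valuations are additive. For each $P_g$ there is one agent who values only $P_g$. The other agents are the pairs $(g,h)\in[s]^2$. Agent $(g,h)$ gives the values $2$, $2$, and $3$ to $L_{g,h}$, $R_{g,h}$, and $Q_{g,h}$, and values nothing else.

Choose any $h$. Give each agent $(g,h)$ the interval from $L_{g,h}$ to $R_{g,h}$ inclusive, and each agent $(g,h')$ with $h'\ne h$ the interval $Q_{g,h'}$. Give the intervals $P_g$ to their agents, extended to cover what remains of $G_1,\ldots,G_s$. Attach $H_h$ to the piece on its left. Every agent then strictly prefers her own piece.

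It follows that the first layer is covered by $3s+1$ intervals, each contained in a piece of some envy-free division: the first $2s+1$ pieces of any one of these divisions, and $H_1,\ldots,H_s$. Consider any tour that visits the first layer in increasing time, as ours does with every heavy layer. The other layers, of total length $3s+2$, are inserted at points of these intervals, so one interval receives a length greater than $1$. The tour thus has an envy-free division that is not feasible, although $q$ is about $m^2/9$. This is a limitation of the method only. It does not exclude the existence of another envy-free division that is feasible.

\end{document}
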